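\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\newcommand{\D}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\title{\bfseries Gaussian spectral comparison and a uniform Weyl law on gradient Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

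\begin{document}
\maketitle

\begin{abstract}
We prove that the Gaussian soliton is the unique minimizer of the $k$-th eigenvalue of the $f$-Laplacian among complete $n$-dimensional gradient Ricci shrinkers, once $k$ exceeds a constant depending only on $n$. Such a threshold is necessary. The Gaussian soliton is also the unique maximizer of the heat trace at every time. No bound on curvature, volume or entropy is assumed. The eigenvalue comparison follows from a Weyl law that is uniform over all shrinkers. We also give explicit estimates for operators on vector bundles and for Betti numbers.
\end{abstract}

\section{Introduction}

Let $(M^n,g,f)$, $n\ge3$, be a complete connected gradient Ricci shrinker with scalar curvature $S$, normalized so that
\[
\Ric+\D^2f=\tfrac12g,\qquad S+|\D f|^2=f .
\]
Its entropy $\bmu$ and its canonical probability measure $\nu$ are given by
\[
e^{\bmu}=(4\pi)^{-n/2}\int_Me^{-f}dv,\qquad d\nu=(4\pi)^{-n/2}e^{-\bmu-f}dv .
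\]
The operator $-\Delta_f=-\Delta+\D_{\D f}$ has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$ on $L^2(\nu)$, by Hein--Naber \cite{HN} and Cheng--Zhou \cite{ChZ}. We write
\[
\cN(\lambda)=\#\{k\ge0:\lambda_k\le\lambda\},\qquad Z(t)=\sum_{k\ge0}e^{-t\lambda_k},\qquad \Omega_\lambda=\{f\le\lambda\}.
\]
The model is the Gaussian soliton $(\R^n,|x|^2/4)$. Its eigenvalues $\lambda_k(\R^n)$ are the numbers $m/2$, $m=0,1,\dots$, with multiplicity $\binom{n+m-1}{m}$, so $\lambda_k(\R^n)\sim\frac12(n!\,k)^{1/n}$.

He \cite{He} estimated $\lambda_k$ from both sides in terms of the growth of $\Vol(\Omega_\lambda)$. On an arbitrary shrinker his lower bound reads $\lambda_k\ge c(n)k^{1/n}$, with the Gaussian exponent and an unspecified constant. Two advances followed. Yan \cite{Yan} proved the Weyl law on each fixed shrinker, using curvature radius estimates whose constants depend on a lower bound for $\bmu$. Wang--Wang \cite{WW} proved a Mehler-type upper bound for the heat kernel of $\Delta_f$, which is optimal on the diagonal up to a factor $C(n)$. These results leave open the best constant in He's bound, uniformly over all shrinkers. Our main theorem determines it for all but finitely many $k$.

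\begin{theorem}[Eigenvalue comparison]\label{thm:main}
For every $\varepsilon>0$ there is $k_0(n,\varepsilon)$ such that every complete $n$-dimensional gradient Ricci shrinker satisfies
\begin{equation}\label{eq:main}
\lambda_k\ge\frac12\Bigl(\frac{n!\,k}{e^{\bmu}+\varepsilon}\Bigr)^{1/n},\qquad k\ge k_0(n,\varepsilon).
\end{equation}
Moreover, there are constants $k_n$ and $\delta_n>0$, depending only on $n$, such that every shrinker other than the Gaussian soliton satisfies
\[
\lambda_k\ge(1+\delta_n)\,\lambda_k(\R^n),\qquad k\ge k_n .
\]
\end{theorem}

E.~Milman \cite[Question 1]{Mil} asked whether $\Ric+\D^2f\ge\frac12g$ implies $\lambda_k\ge\lambda_k(\R^n)$, and observed that this can fail for small $k$. It fails even on shrinkers: the round shrinking sphere has $\lambda_{n+1}=\frac{n}{2(n-1)}<1=\lambda_{n+1}(\R^n)$. Thus the threshold $k_n$ cannot be removed, nor be made independent of $n$.

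For the heat trace no threshold is needed, and the comparison extends to vector bundles. Let $E\to M$ be a Hermitian bundle with a compatible connection. Let $A$ be a smooth symmetric endomorphism with $A\ge-C_A$, where $C_A\ge0$. Put
\[
L=-\Delta+\D_{\D f}+A,
\]
and let $\cN_L$ be its counting function.

\begin{theorem}[Heat trace comparison]\label{thm:trace}
On every complete gradient Ricci shrinker,
\begin{equation}\label{eq:trace}
Z(t)\le(1-e^{-t/2})^{-n},\qquad t>0 .
\end{equation}
Equality holds for some $t$ if and only if the shrinker is Gaussian. Furthermore, for $\lambda\ge0$ and $\Lambda=\lambda+C_A$,
\begin{align}
\cN_L(\lambda)&\le\rank(E)\,e^n\Bigl(1+\frac{2\Lambda}{n}\Bigr)^n,\label{eq:count}\\
\cN_L(\lambda)&\le C(n)\rank(E)\,(\Lambda+n)^{n/2}\,e^{-\bmu}\Vol(\Omega_{\Lambda+n}).\label{eq:countvol}
\end{align}
\end{theorem}

In particular $\lambda_k\ge\frac n{2e}(k+1)^{1/n}-\frac n2$ for all $k$. By Stirling's formula, the ratio of $\frac n{2e}$ to the Gaussian constant $\frac12(n!)^{1/n}$ tends to $1$ as $n\to\infty$. If $\Vol(\Omega_\lambda)\le C\lambda^{\beta/2}$, then \eqref{eq:countvol} gives the exponent $\frac{n+\beta}2$ of \cite[Theorem 1.2]{He}. The constant there is stated to be dimensional, but the covering argument uses the noncollapsing constant $c(n)e^{\bmu}$, so as written it produces the same factor $e^{-\bmu}$.

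An upper bound for $Z$ alone does not give the sharp constant for $\cN$. To prove Theorem \ref{thm:main} we compare $\cN$ with the phase space volume
\[
\cW(\lambda)=\frac1{(4\pi)^{n/2}\,\Gamma(\frac n2+1)}\int_M\Bigl(\lambda-\frac f4\Bigr)_+^{n/2}dv .
\]

\begin{theorem}[Uniform Weyl law]\label{thm:weyl}
For every $\varepsilon>0$ there is $\lambda_*(n,\varepsilon)$ such that every complete $n$-dimensional gradient Ricci shrinker satisfies
\[
|\cN(\lambda)-\cW(\lambda)|\le\varepsilon\,e^{-\bmu}\,\cW(\lambda),\qquad\lambda\ge\lambda_*(n,\varepsilon).
\]
\end{theorem}

For a fixed shrinker this recovers Yan's theorem. The new point is that $\lambda_*$ does not depend on the shrinker, even when $\bmu\to-\infty$, while $e^{-\bmu}\cW(\lambda)\le C(n)\lambda^n$ by Lemma \ref{lem:phase}. The theorem also sharpens the upper bound for $\lambda_k$ in \cite[Theorem 1.1]{He}. The hypothesis there is $\Vol(\Omega_\lambda)\ge c_0\lambda^{\alpha/2}$ for $\lambda\ge1+\frac n2$, which forces $e^{\bmu}\ge c(n)c_0$. Hence $\cN/\cW\to1$ at a rate depending only on $n$ and $c_0$.

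The proofs have two main ingredients. The first is a Mehler bound with the exact Gaussian constant (Proposition \ref{prop:mehler}). The second concerns the Fisher information of the heat kernel in its base point. We show, with no noncollapsing assumption, that the kernel is almost Gaussian wherever this information is almost maximal (Proposition \ref{prop:gauss}). If the entropy is bounded, this happens at most points for small times. If instead $\bmu\to-\infty$, the same fact shows that at most points the kernel is far below the Mehler bound.

We record two applications.

\begin{corollary}[Polynomial growth of eigensections]\label{cor:growth}
Let $u\in W^{1,2}(\nu)$ be a smooth section with $\langle u,Lu\rangle\le\lambda|u|^2$, where $\lambda\ge0$. Then
\[
|u|\le e\,(4/3)^{n/4}\,(2+f)^{\lambda+C_A}\,\|u\|_{L^2(\nu)} .
\]
\end{corollary}

In terms of the distance, the order of growth is $2(\lambda+C_A)$, and Hermite polynomials attain it. The order in \cite[Theorem 1.4]{He} is any number greater than $n+2(\lambda+C_A)$. Colding--Minicozzi \cite{CM} obtained the sharp order for level set averages. With an unspecified constant, Corollary \ref{cor:growth} can also be deduced from \cite[Theorem 1.1]{WW} by the argument given below.

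Next, write the $f$-Hodge Laplacian on $p$-forms as $-\Delta+\D_{\D f}+\mathcal R_f$.

\begin{corollary}[Betti number estimates]\label{cor:betti}
If $2\le p\le n-1$ and $\mathcal R_f\ge-K$ on $p$-forms, where $K\ge0$, then
\[
b_p(M)\le\binom np\,e^n\Bigl(1+\frac{2K}n\Bigr)^n .
\]
\end{corollary}

Compared with the case $\beta=n$ of \cite[Corollary 1.5]{He}, the constant is explicit and there is no hypothesis on the growth of $\Ric$.

Our proof does not give an explicit value of $k_n$. We also do not know whether $\lambda_k>\lambda_k(\R^n)-\frac12$ holds for every $k$.

Section \ref{sec:prelim} estimates the phase space volume. Section \ref{sec:mehler} proves Theorem \ref{thm:trace} and the two corollaries. Section \ref{sec:fisher} studies the Fisher information, and Section \ref{sec:weyl} proves Theorems \ref{thm:weyl} and \ref{thm:main}.

\section{Shrinker identities and their consequences}\label{sec:prelim}

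From now on $C$ denotes a constant depending only on $n$. We use the identities
\begin{equation}\label{eq:id}
\Delta f=\tfrac n2-S,\qquad|\D f|^2=f-S,\qquad\Delta_ff=\tfrac n2-f .
\end{equation}
By Chen \cite{Chen}, $S\ge0$, and the strong maximum principle gives $S>0$ unless the shrinker is Gaussian. By Cao--Zhou \cite{CZ}, $f$ is proper, grows quadratically, and $\Vol(\Omega_\lambda)=O(\lambda^{n/2})$. The Gaussian soliton has $\bmu=0$. Every other shrinker satisfies Yokota's gap estimate (\cite{Yok}; see also \cite[Theorem 3]{LW1})
\begin{equation}\label{eq:gap}
\bmu\le-\delta_0(n)<0 .
\end{equation}
We also need the logarithmic Sobolev inequality of Li--Wang \cite[Theorem 1]{LW1}: for $\tau>0$ and compactly supported $w\in W^{1,2}$ with $\int w^2dv=1$,
\begin{equation}\label{eq:LSI}
\int w^2\log w^2\,dv+\bmu+n+\frac n2\log(4\pi\tau)\le\tau\int\bigl(4|\D w|^2+Sw^2\bigr)dv .
\end{equation}

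\heading{The classical partition function.}
For $b,t>0$ define
\[
F(b)=\int_Me^{-bf}dv,\qquad d\pi_b=\frac{e^{-bf}dv}{F(b)},\qquad
Z_0(t)=\frac{F(t/4)}{(4\pi t)^{n/2}}=\int_0^\infty e^{-t\lambda}\,d\cW(\lambda).
\]

\begin{lemma}\label{lem:F}
For $0<b\le1$,
\begin{equation}\label{eq:virial}
\int\bigl(bf+(1-b)S\bigr)d\pi_b=\frac n2 .
\end{equation}
The function $b^{n/2}F(b)$ is nondecreasing on $(0,1]$, and strictly increasing unless the shrinker is Gaussian. In particular,
\begin{equation}\label{eq:F}
F(b)\le e^{\bmu}(4\pi/b)^{n/2}\quad(b\le1),\qquad Z_0(t)\le e^{\bmu}(2/t)^n\quad(t\le4).
\end{equation}
Finally, for $\lambda\ge n$,
\begin{equation}\label{eq:Z0W}
Z_0(1/\lambda)\le C\lambda^{n/2}\Vol(\Omega_\lambda)\le C'(n)\,\cW(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:id},
\begin{equation}\label{eq:div}
\divg(e^{-bf}\D f)=\bigl(\tfrac n2-bf-(1-b)S\bigr)e^{-bf}.
\end{equation}
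The vector field and its divergence are integrable, so \eqref{eq:virial} follows. Hence
\[
\frac d{db}\log\bigl(b^{n/2}F(b)\bigr)=\frac{1-b}b\int S\,d\pi_b ,
\]
which gives the monotonicity and \eqref{eq:F}.

For $b=n/\lambda$, \eqref{eq:virial} and Markov's inequality give $\pi_b(\Omega_\lambda)\ge\frac12$. Therefore
\[
F\bigl(\tfrac1{4\lambda}\bigr)\le(4n)^{n/2}F\bigl(\tfrac n\lambda\bigr)\le2(4n)^{n/2}\Vol(\Omega_\lambda).
\]
The second inequality in \eqref{eq:Z0W} holds because $\lambda-f/4\ge3\lambda/4$ on $\Omega_\lambda$.
\end{proof}

\heading{The phase space volume.}
The next lemma uses a variant of the monotone quantity of Chow--Lu--Yang \cite{CLY}.

\begin{lemma}\label{lem:phase}
As $\lambda\to\infty$, we have $\cW(\lambda)\le(1+o(1))\,e^{\bmu}(2\lambda)^n/n!$, where the term $o(1)$ depends only on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $I(s)=\int(s-f)_+^{n/2}dv$ and $\Sigma(s)=\int S\,(s-f)_+^{n/2}dv$. Integrating $(s-f)_+^{n/2}\Delta f$ by parts gives
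\[
\tfrac n2I-\Sigma=\tfrac n2\int(s-f)_+^{n/2-1}|\D f|^2dv=sI'-\tfrac n2I-\Sigma' .
\]
Thus $0\le\Sigma\le\frac n2I$, and
\[
\bigl(s^{-n}I-s^{-n-1}\Sigma\bigr)'=-s^{-n-2}(s-n-1)\Sigma\le0\qquad\text{for }s\ge n+1 .
\]
Since $\cW(\lambda)$ is a fixed multiple of $I(4\lambda)$, it follows that
\[
\cW(s)\ge\Bigl(1-\frac n{8\lambda}\Bigr)\Bigl(\frac s\lambda\Bigr)^n\cW(\lambda),\qquad n\le s\le\lambda .
\]
Take $t=\lambda^{-1/2}$ in \eqref{eq:F}. Then
\[
e^{\bmu}\Bigl(\frac2t\Bigr)^n\ge t\int_n^\lambda e^{-ts}\cW(s)\,ds
\ge\Bigl(1-\frac n{8\lambda}\Bigr)\frac{\cW(\lambda)}{(\lambda t)^n}\int_{n/\sqrt\lambda}^{\sqrt\lambda}r^ne^{-r}dr ,
\]
and the last integral tends to $n!$.
\end{proof}

\section{The sharp Mehler bound and its applications}\label{sec:mehler}

Let $P_t=e^{t\Delta_f}$, and let $p_t(x,y)$ be its symmetric kernel with respect to $\nu$. Its kernel with respect to $dv(y)$ is
\[
\rho_t(x,y)=(4\pi)^{-n/2}e^{-\bmu-f(y)}p_t(x,y).
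\]
Each $\nu_{x,t}=\rho_t(x,\cdot)\,dv$ is a probability measure.

\begin{proposition}[Mehler bound]\label{prop:mehler}
For all $x,y\in M$ and $t>0$,
\begin{equation}\label{eq:mehler}
\rho_t(x,y)\le\frac{e^{-\bmu}}{(4\pi(1-e^{-t}))^{n/2}}
\exp\left(-\frac{\bigl(\sqrt{f(y)}-e^{-t/2}\sqrt{f(x)}\bigr)^2}{1-e^{-t}}\right).
\end{equation}
In particular,
\begin{equation}\label{eq:diag}
\rho_t(x,x)\le e^{-\bmu}(4\pi(1-e^{-t}))^{-n/2}\,e^{-\tanh(t/4)f(x)} .
\end{equation}
\end{proposition}

We use the Gross--Davies method of time-dependent exponents \cite{Dav}. Bakry--Concordet--Ledoux \cite{BCL} showed that it can give optimal constants, and it was applied to shrinkers in \cite{LW1,Wu} and, with weights, in \cite{WW}. We choose the exponent and the weight together, so that nothing is lost on the Gaussian soliton.

\begin{proof}
Fix $t,\kappa>0$ and put $r=e^{-t/2}$, $a_0=(1-r/\kappa)/(1-r^2)$. The functions
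\[
a_-(s)=\frac1{1-e^s},\qquad a(s)=\frac{a_0}{a_0+(1-a_0)e^s},\qquad a_+(s)=\frac1{1-e^{s-t}}
\]
solve $z'=z(z-1)$ on $(0,t)$. The denominator of $a$ is monotone, with values $1$ at $s=0$ and $1/(r\kappa)$ at $s=t$. So $a$ is smooth on $[0,t]$, and $a(t)=(r\kappa-r^2)/(1-r^2)$. Since $a_-(0+)=-\infty$ and $a_+(t-)=+\infty$, uniqueness for the ODE gives $a_-<a<a_+$ on $(0,t)$. Set
\[
\tau=\frac1{a_+-a_-},\qquad\theta=\tau(a-a_-)=1-\tau(a_+-a)\in(0,1).
\]
Then $\theta(0+)=1$, $\theta(t-)=0$, and
\begin{equation}\label{eq:ode}
\frac{\tau'}\tau=1-a_+-a_-,\qquad\theta'=\theta(a-a_+)=-\frac{\theta(1-\theta)}\tau .
\end{equation}

Let $U$ be a connected precompact smooth domain, with $U=M$ if $M$ is compact. Let $u$ solve $\partial_su=\Delta_fu$ in $U$, with zero boundary values and initial value $0\le u_0\in C_c^\infty(U)$, $u_0\not\equiv0$. Define
\[
\Phi(s)=\log\|e^{-af}u\|_{L^{1/\theta}(U,dv)},\qquad w^2=(e^{-af-\Phi}u)^{1/\theta}.
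\]
Thus $\int w^2dv=1$ and $\log u=\theta\log w^2+af+\Phi$. Differentiating in $s$ and integrating against $w^2dv$ gives
\[
\Phi'=-\theta'\int w^2\log w^2-a'\int fw^2+\int w^2\,\frac{\Delta_fu}u .
\]
For $s>0$, Hopf's lemma shows that $u$ is comparable to the distance to $\partial U$. As $1/\theta>1$, we have $w\in W_0^{1,2}(U)$, and no boundary terms arise in the following computation:
\begin{align*}
\int w^2\frac{\Delta_fu}u
&=\int w^2\bigl\langle\theta\D\log w^2+a\D f,\ (\theta-1)\D\log w^2+(a-1)\D f\bigr\rangle\\
&=-4\theta(1-\theta)\int|\D w|^2+(a+\theta-2a\theta)\int w^2\Delta f-a(1-a)\int w^2|\D f|^2 .
\end{align*}
Now insert \eqref{eq:id}. The terms $\int fw^2$ cancel because $a'=a(a-1)$, and we obtain
\begin{align*}
\Phi'={}&-\theta'\int w^2\log w^2-\theta(1-\theta)\int\bigl(4|\D w|^2+Sw^2\bigr)\\
&-(a-\theta)^2\int Sw^2+\frac n2(a+\theta-2a\theta).
\end{align*}
By \eqref{eq:LSI}, \eqref{eq:ode} and $S\ge0$,
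\[
\Phi'\le\theta'\Bigl(\bmu+\frac n2\log(4\pi\tau)\Bigr)+\frac n2(a+\theta-2\theta a_+).
\]
Since $a=a_-+\theta(a_+-a_-)$, the right side is the derivative of
\[
\Psi(s)=\theta\Bigl(\bmu+\frac n2\log(4\pi\tau)\Bigr)-\frac n2\log\bigl(4\pi(1-e^{-s})\bigr).
\]
As $s\to0$ we have $\tau\sim s$ and $1-\theta=O(\tau)$, so $\Psi(0+)=\bmu$. As $s\to t$ we have $\tau\to0$ and $\theta=O(\tau)$, so $\Psi(t-)=-\frac n2\log(4\pi(1-e^{-t}))$. Consequently
\[
\|e^{-a(t)f}u(t)\|_{L^\infty}\le e^{-\bmu}(4\pi(1-e^{-t}))^{-n/2}\,\|e^{-a_0f}u_0\|_{L^1(dv)} .
\]
Let $u_0$ concentrate at $y$, and then let $U$ exhaust $M$. This gives
\[
\rho_t(x,y)\le\frac{e^{-\bmu}}{(4\pi(1-r^2))^{n/2}}
\exp\left(\frac{(r\kappa-r^2)f(x)-(1-r/\kappa)f(y)}{1-r^2}\right).
\]
The infimum over $\kappa>0$ is \eqref{eq:mehler}.
\end{proof}

\heading{Heat trace and counting functions.}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
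Let $r=e^{-t/2}$ and $b=\tanh(t/4)=\frac{1-r}{1+r}$. By \eqref{eq:diag} and \eqref{eq:F},
\begin{equation}\label{eq:ZF}
Z(t)=\int\rho_t(x,x)\,dv\le\frac{e^{-\bmu}F(b)}{(4\pi(1-r^2))^{n/2}}\le\bigl(b(1-r^2)\bigr)^{-n/2}=(1-r)^{-n}.
\end{equation}
By Lemma \ref{lem:F}, the second inequality is strict unless the shrinker is Gaussian. On the Gaussian soliton, equality follows from the list of eigenvalues.

Semigroup domination \cite{HSU,Gun} states that $|e^{-tL}u|\le e^{C_At}P_t|u|$. Hence the kernel of $e^{-tL/2}$ has pointwise operator norm at most $e^{C_At/2}p_{t/2}$. Taking Hilbert--Schmidt norms, we find
\[
\cN_L(\lambda)\le e^{\lambda t}\tr e^{-tL}\le\rank(E)\,e^{\Lambda t}Z(t).
\]
For \eqref{eq:count}, use $(1-e^{-t/2})^{-1}\le1+2/t$ and take $t=n/\Lambda$, or let $t\to\infty$ if $\Lambda=0$.

For $t\le1$, Lemma \ref{lem:F} gives
\begin{equation}\label{eq:tanh}
F(\tanh(t/4))\le CF(t/4),
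\end{equation}
so $Z(t)\le Ce^{-\bmu}Z_0(t)$ by \eqref{eq:ZF}. Taking $t=1/(\Lambda+n)$ and using \eqref{eq:Z0W} proves \eqref{eq:countvol}.
\end{proof}

\heading{Eigensections and Betti numbers.}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Put $\Lambda=\lambda+C_A$. Kato's inequality gives $\Delta_f|u|\ge-\Lambda|u|$ weakly. Since $M$ is complete and $|u|\in W^{1,2}(\nu)$, we may test this against $P_t\phi$, where $0\le\phi\in C_c^\infty(M)$. We find that $e^{\Lambda t}\int|u|P_t\phi\,d\nu$ is nondecreasing, so $|u|\le e^{\Lambda t}P_t|u|$. By Cauchy--Schwarz and \eqref{eq:diag},
\[
|u|(x)\le e^{\Lambda t}p_{2t}(x,x)^{1/2}\|u\|_{L^2(\nu)}
\le\frac{e^{\Lambda t}}{(1-e^{-2t})^{n/4}}\exp\Bigl(\frac{f(x)}{1+e^t}\Bigr)\|u\|_{L^2(\nu)} .
\]
Choose $e^t=2+f(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
We first show that the hypothesis bounds $\Ric$. Let $e_1,\dots,e_n$ be an orthonormal basis at a point, with sectional curvatures $K_{ij}$. For a set $I$ of $p$ indices put $k_I=\sum_{i,j\in I,\ i\ne j}K_{ij}$. The Weitzenb\"ock formula and the shrinker equation give
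\[
\langle\mathcal R_fe^I,e^I\rangle=\sum_{i\in I,\ j\notin I}K_{ij}+\sum_{i\in I}\bigl(\tfrac12-\Ric_{ii}\bigr)=\tfrac p2-k_I .
\]
So $k_I\le K+\frac p2$ for every $I$, while $\sum_Ik_I=\binom{n-2}{p-2}S\ge0$. Hence $S$ and all $|k_I|$ are at most $C(1+K)$. Moreover,
\[
\sum_{I\not\ni1}k_I=\binom{n-3}{p-2}(S-2\Ric_{11}),
\]
and the coefficient is nonzero. Thus $|\Ric|\le C(1+K)$.

By He's Hodge theorem \cite[Theorem 1.4]{He2}, if $|\Ric|\le\frac1{5n}f$ wherever $f$ is large, then $b_p(M)$ is the dimension of the space of $f$-harmonic $p$-forms in $L^2(\nu)$. This now applies, and \eqref{eq:count} with $\lambda=0$ gives the estimate.
\end{proof}

\section{Nash entropy and the Fisher defect}\label{sec:fisher}

\heading{Nash entropy.}
Put $\tau_t=e^t-1$ and
\[
\cH(x,t)=-\int\log\rho_t(x,\cdot)\,d\nu_{x,t}-\frac n2\log\bigl(4\pi e(1-e^{-t})\bigr).
\]
Let $\psi^s$ be generated by $\D f/(1-s)$, with $\psi^0=\mathrm{id}$. Let $H$ be the heat kernel of the Ricci flow $g(s)=(1-s)(\psi^s)^*g$. For bounded $\phi$, the function $(P_{t-\log(1-s)}\phi)\circ\psi^s$ solves the heat equation of this flow for $s>-\tau_t$. Uniqueness of bounded solutions \cite{LW1} therefore gives
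\[
\rho_t(x,\psi^{-\tau_t}y)=e^{nt/2}H(x,0;y,-\tau_t);
\]
see also \cite[Section 6]{WW}. Hence $\cH(x,t)$ is the pointed Nash entropy of the flow at $(x,0)$ and scale $\tau_t$.

We use the following results of Li--Wang \cite[Theorems 1.1 and 1.3(ii), Corollary 3.22, and (3.2)]{LW2}, which extend estimates of Bamler \cite{Bam} to all shrinkers. In our notation they say that $\cH$ is smooth on $M\times(0,\infty)$ and
\begin{gather}
\bmu\le\cH\le0,\qquad|\D\cH|^2\le\frac n{2\tau_t},\label{eq:nash}\\
\rho_t(x,y)\le C(1-e^{-t})^{-n/2}e^{-\cH(x,t)},\qquad\int\rho_t(z,y)\,dv(z)\le e^{nt/2}.\label{eq:sup}
\end{gather}
The constant $C$ here does not depend on $\bmu$.

\heading{The Fisher defect.}
Write $\Var_{x,t}$ for the variance with respect to $\nu_{x,t}$. Since $\Ric+\D^2f=\frac12g$, every bounded Lipschitz function $\phi$ satisfies the Bakry--\'Emery inequalities \cite[Theorems 3.2.4 and 4.7.2]{BGL}
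\begin{gather}
|\D P_t\phi|\le e^{-t/2}P_t|\D\phi|,\label{eq:BE}\\
2\tau_t|\D P_t\phi|^2(x)\le\Var_{x,t}\phi\le2(1-e^{-t})P_t|\D\phi|^2(x).\label{eq:poinc}
\end{gather}
For $0<s<t$ we have $\Var_{x,t}\phi=\Var_{x,s}(P_{t-s}\phi)+P_s(\Var_{\cdot,t-s}\phi)(x)$. Applying the two halves of \eqref{eq:poinc} in turn,
\begin{equation}\label{eq:total}
\begin{split}
\Var_{x,t}\phi&\ge\Var_{x,s}(P_{t-s}\phi)+2\tau_{t-s}P_s|\D P_{t-s}\phi|^2(x)\\
&\ge\frac{\tau_t}{\tau_s}\Var_{x,s}(P_{t-s}\phi).
\end{split}
\end{equation}

Define $\xi_{x,t}=\sqrt{2\tau_t}\,\D_x\log\rho_t(x,\cdot)$, a map from $M$ to $T_xM$, and set
\[
G(x,t)=\int\xi_{x,t}\otimes\xi_{x,t}\,d\nu_{x,t},\qquad D(x,t)=n-\tr G(x,t).
\]
The tensor $G$ is the Fisher metric of Chow--Koirala \cite{CK}, who study its defect, relate it to the Nash entropy, and use it to construct splitting maps. The next lemma is a shrinker version of facts from \cite{Bam,CK}.

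\begin{lemma}\label{lem:defect}
We have $0\le G\le g$, and $D(x,t)$ is nondecreasing in $t$. Almost everywhere on $M\times(0,\infty)$,
\begin{equation}\label{eq:heatH}
(\partial_t-\Delta_f)\cH=-\frac D{2\tau_t}.
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto p_t(x,\cdot)$ is smooth with values in $L^2(\nu)$. So for $\phi\in L^2(\nu)$,
\begin{equation}\label{eq:score}
\sqrt{2\tau_t}\,\D P_t\phi(x)=\int\phi\,\xi_{x,t}\,d\nu_{x,t}.
\end{equation}
In particular $\xi_{x,t}$ has mean zero. By duality, for $v\in T_xM$,
\[
G(x,t)(v,v)=\sup_\phi\frac{2\tau_t\langle\D P_t\phi(x),v\rangle^2}{\Var_{x,t}\phi},
\]
where $\phi$ ranges over nonconstant bounded Lipschitz functions. Now \eqref{eq:poinc} gives $G\le g$. Using $P_{t-s}\phi$ as a test function at time $s<t$, we get $G(x,t)\le G(x,s)$ from \eqref{eq:total}.

For fixed $y$ we have $(\partial_t-\Delta_f)(-\rho\log\rho)=|\D_x\rho|^2/\rho$ in the variables $(x,t)$. Pair this with a compactly supported test function and integrate in $y$. Fubini's theorem applies, because $\int\rho|\log\rho|\,dv(y)$ is locally bounded by \eqref{eq:nash} and \eqref{eq:sup}. We obtain \eqref{eq:heatH} in the sense of distributions, hence almost everywhere.
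\end{proof}

\heading{A criterion for convergence in total variation.}
Let $\gamma$ be the standard Gaussian measure on $\R^n$. The following is a Gaussian form of Allard's strong constancy lemma \cite{All}. We prove it by the argument used by De Philippis--Rindler \cite{DR}.

\begin{lemma}\label{lem:TV}
Let $m_j$ be probability measures on $\R^n$ with uniformly bounded second moments. Suppose that $\varepsilon_j\to0$ and
\[
\Bigl|\int(\partial_i\psi-z_i\psi)\,dm_j\Bigr|\le\varepsilon_j\|\D\psi\|_\infty
\qquad\text{for all }\psi\in C_c^\infty(\R^n),\ 1\le i\le n .
\]
Then $m_j\to\gamma$ in total variation.
\end{lemma}

\begin{proof}
The sequence is tight, and every weak limit $m$ solves $\partial_im+z_im=0$. So $m_j\to\gamma$ weakly. By the Hahn--Banach and Riesz theorems, $\partial_im_j+z_im_j=\divg V_{ji}$ for vector measures $V_{ji}$ of mass at most $\varepsilon_j$.

Fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, and put $\omega_j=\chi(m_j-\gamma)$. Then
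\[
\partial_i\omega_j=\divg(\chi V_{ji})+B_{ji},\qquad
B_{ji}=(\partial_i\chi-z_i\chi)(m_j-\gamma)-\D\chi\cdot V_{ji}.
\]
The measures $B_{ji}$ have bounded mass and a common compact support, and they tend weakly to $0$. Choose nonnegative mollifiers $\varphi_j$, at scales tending to $0$, so that $w_j=\omega_j*\varphi_j$ satisfies $\|\omega_j\|\le\|w_j\|_{L^1}+1/j$. With $\Delta^{-1}$ denoting the Newton potential,
\[
w_j=\sum_i\partial_i\Delta^{-1}\divg\bigl((\chi V_{ji})*\varphi_j\bigr)+\sum_i\partial_i\Delta^{-1}(B_{ji}*\varphi_j).
\]
The first sum tends to $0$ in measure, by the weak $(1,1)$ Calder\'on--Zygmund inequality. The second tends to $0$ in $L^1_{\rm loc}$, as one sees by approximating the kernel of $\partial_i\Delta^{-1}$ in $L^1_{\rm loc}$ by continuous functions. So $w_j\to0$ locally in measure.

The $w_j$ have a common compact support, and $w_j\ge-1$ because $m_j\ge0$. Hence $\int(w_j)_-\to0$. Since also $\int w_j\to0$, we conclude that $\|\omega_j\|\to0$. As $\chi$ is arbitrary, tightness finishes the proof.
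\end{proof}

\heading{Heat kernels with small defect.}
Part (i) below makes no assumption on the entropy. This is what will make the Weyl law uniform.

\begin{proposition}\label{prop:gauss}
Let $(M_j,g_j,f_j)$ be $n$-dimensional shrinkers with entropies $\bmu_j$, and let $x_j\in M_j$. Suppose that $t_j\to0$ and $D(x_j,2t_j)\to0$.
\begin{enumerate}
\item[(i)] Then $\cH(x_j,t_j)\to0$.
\item[(ii)] If in addition $\bmu_j$ and $t_jf_j(x_j)$ are bounded and $t_jS(x_j)\to0$, then
\[
(8\pi t_j)^{n/2}\rho_{2t_j}(x_j,x_j)-e^{-t_jf_j(x_j)/2}\to0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $j$ and identify $T_xM$ isometrically with $\R^n$. The symbols $\EE$, $\Var$, $L^p$ and convergence in probability all refer to $\nu_{x,t}$.

\smallskip\noindent\emph{Step 1: almost orthonormal coordinates.}
By Lemma \ref{lem:defect}, $G(x,2t)$ tends to the identity. Choose $\phi\in C_c^\infty(M,\R^n)$ within $1/j$ of $\xi_{x,2t}$ in $L^2(\nu_{x,2t})$, and set
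\[
u=\sqrt2\,\bigl(P_t\phi-P_{2t}\phi(x)\bigr).
\]
This map is smooth, bounded and Lipschitz, and $\EE u=0$. For a fixed unit vector $v$, write $u_v=\langle u,v\rangle$ and $\phi_v=\langle\phi,v\rangle$. Then $\Var_{x,2t}\phi_v\to1$, and \eqref{eq:score} gives
\begin{equation}\label{eq:gradu}
\sqrt{2t}\,\D P_tu_v(x)\to v .
\end{equation}
By \eqref{eq:poinc} and the first inequality of \eqref{eq:total},
\[
1-o(1)\le\EE u_v^2\le2t\,\EE|\D u_v|^2,\qquad\EE u_v^2+2t\,\EE|\D u_v|^2\le2+o(1).
\]
So both $\EE u_v^2$ and $2t\,\EE|\D u_v|^2$ tend to $1$. Also $\sqrt{2t}\,\EE|\D u_v|\ge1-o(1)$, by \eqref{eq:BE} and \eqref{eq:gradu}. Hence $\sqrt{2t}\,|\D u_v|\to1$ in $L^2$. By polarization,
\begin{equation}\label{eq:Gamma}
\Gamma_{ik}:=2t\langle\D u_i,\D u_k\rangle\to\delta_{ik}\quad\text{in }L^1 .
\end{equation}

\smallskip\noindent\emph{Step 2: the law of $u$.}
As in Courtade--Fathi \cite{CF}, near equality in the Poincar\'e inequality yields an approximate Gaussian integration by parts formula. The quadratic form $Q(h)=2t\,\EE|\D h|^2-\Var h$ is nonnegative, and $Q(u_i)\to0$. For $\psi\in C_c^\infty(\R^n)$ we have $Q(\psi\circ u)\le\|\D\psi\|_\infty^2\,\EE\tr\Gamma$. The Cauchy--Schwarz inequality for $Q$ gives
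\[
\Bigl|\EE\Bigl[\sum_k\Gamma_{ik}\,\partial_k\psi(u)-u_i\psi(u)\Bigr]\Bigr|\le o(1)\|\D\psi\|_\infty ,
\]
with $o(1)$ independent of $\psi$. By \eqref{eq:Gamma} and Lemma \ref{lem:TV}, the law $m=u_*\nu_{x,t}$ tends to $\gamma$ in total variation. Since $\EE|u|^2\to n$, the functions $|u|^2$ are uniformly integrable.

\smallskip\noindent\emph{Step 3: the density.}
Put
\[
X=\log\bigl((4\pi t)^{n/2}\rho_t(x,\cdot)\bigr)+\tfrac12|u|^2,\qquad J=\sqrt{\det\Gamma}.
\]
The Jacobian of $u$ is $(2t)^{-n/2}J$. Fix $\eta\in(0,1)$ and let $B=\{Je^{-X}<1-\eta\}$. This set is open, so $u(B)$ is $\sigma$-compact. By the area formula,
\[
\gamma(u(B))\le\int_B(4\pi t)^{-n/2}e^{-|u|^2/2}J\,dv=\int_BJe^{-X}d\nu_{x,t}\le(1-\eta)\,\nu_{x,t}(B).
\]
On the other hand, $\nu_{x,t}(B)\le m(u(B))\le\gamma(u(B))+o(1)$. Thus $\nu_{x,t}(B)\to0$. Since $J\to1$ in probability and $\eta$ is arbitrary, $X_+\to0$ in probability.

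Let $Y=X+\cH(x,t)$. The definition of $\cH$ gives $\EE Y\to0$. By \eqref{eq:nash} and \eqref{eq:sup},
\[
Y_+\le\min\{X_+,\ C+\tfrac12|u|^2\}.
\]
Uniform integrability gives $\EE Y_+\to0$, and therefore $\EE|Y|\to0$. The constant $-\cH(x,t)=X-Y$ is nonnegative and is at most $X_++|Y|$, which tends to $0$ in probability. This proves (i), and also shows that $X\to0$ in $L^1$.

\smallskip\noindent\emph{Step 4: the diagonal.}
Assume the hypotheses of (ii). The vector $\zeta=\sqrt{2t}\,\D f(x)$ is bounded, with $|\zeta|^2=2tf(x)+o(1)$. By \eqref{eq:id}, $f-\frac n2$ is an $L^2(\nu)$ eigenfunction, so
\[
P_tf=\tfrac n2+e^{-t}\bigl(f-\tfrac n2\bigr).
\]
By truncation, \eqref{eq:poinc} extends to the span of $f,u_1,\dots,u_n$. On this span the quadratic form $\tilde Q(h)=\Var h-2t|\D P_th|^2(x)$ is thus nonnegative. Step 1 gives $\tilde Q(u_i)\to0$. Since $|\D f|^2\le f$, we also have
\[
\tilde Q(f)\le2tP_tf(x)-2te^{-2t}\bigl(f(x)-S(x)\bigr)\to0 .
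\]
So $h=f-\langle\zeta,u\rangle$ satisfies $\tilde Q(h)\to0$. By \eqref{eq:gradu}, $\sqrt{2t}\,\D P_th(x)\to0$, and hence $\Var h\to0$. The mean of $h$ is $P_tf(x)=f(x)-\frac12|\zeta|^2+o(1)$. We conclude that
\[
f-f(x)-\langle\zeta,u\rangle+\tfrac12|\zeta|^2\to0\quad\text{in }L^2 .
\]
The symmetry of $p_t$ means that $\rho_t(y,x)=\rho_t(x,y)e^{f(y)-f(x)}$. Combined with Step 3, this gives
\[
(4\pi t)^{n/2}\rho_t(\cdot,x)-e^{-|u-\zeta|^2/2}\to0\quad\text{in probability}.
\]
These functions are uniformly bounded, by \eqref{eq:mehler} and the bound on $\bmu$. Taking expectations and using Step 2,
\[
(4\pi t)^{n/2}\rho_{2t}(x,x)=\int e^{-|z-\zeta|^2/2}d\gamma(z)+o(1)=2^{-n/2}e^{-|\zeta|^2/4}+o(1).
\]
This is (ii).
\end{proof}

\begin{corollary}\label{cor:eps}
There are $\delta\in(0,1)$ and $C_1$, depending only on $n$, with the following property. On any shrinker, if $t\le\delta$ and $D(x,t)\le\delta$, then $\cH(x,t)\ge-C_1$.
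\end{corollary}

\begin{proof}
By Proposition \ref{prop:gauss}(i), we can choose $\delta$ so that the hypotheses imply $\cH(x,t/2)\ge-1$. The first inequality in \eqref{eq:sup} then gives $\rho_{t/2}(x,\cdot)\le Ct^{-n/2}$. The second, with the semigroup property, gives $\rho_t(x,\cdot)\le Ct^{-n/2}$. Insert this in the definition of $\cH(x,t)$.
\end{proof}

\section{The counting function with sharp constant}\label{sec:weyl}

\heading{Averaged estimates.}
The measures $\pi_b$ are almost invariant under $P_t$ for short times, uniformly in $b$. This lets us average \eqref{eq:heatH} over the classically allowed region.

\begin{lemma}[Almost invariance]\label{lem:inv}
Let $0<b\le1$. Let $w$ be smooth on $M\times[t_1,t_2]$, with $w$ and $(\partial_s-\Delta_f)w$ bounded. Then $y(s)=\int w(\cdot,s)\,d\pi_b$ is Lipschitz, and for almost every $s$,
\[
\Bigl|y'(s)-\int(\partial_s-\Delta_f)w\,d\pi_b\Bigr|\le n\sup|w| .
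\]
\end{lemma}

\begin{proof}
The formal adjoint of $\Delta_f$ with respect to $dv$ is $h\mapsto\Delta h+\divg(h\D f)$. By \eqref{eq:div}, it maps $e^{-bf}$ to $qe^{-bf}$, where
\[
q=(1-b)\bigl(\tfrac n2-bf-(1-b)S\bigr).
\]
By \eqref{eq:virial}, $\int|q|\,d\pi_b\le n$.

Let $\chi_R=\chi(f/R)$, where $\chi$ is a smooth compactly supported function equal to $1$ on $[0,1]$. By \eqref{eq:id}, the functions $\Delta\chi_R$ and $\langle\D f,\D\chi_R\rangle$ are bounded independently of $R\ge1$, and they vanish where $f<R$. Integrate by parts against $\chi_R\,d\pi_b$ and let $R\to\infty$. We obtain
\[
y(s_2)-y(s_1)=\int_{s_1}^{s_2}\!\!\int\bigl((\partial_s-\Delta_f)w+qw\bigr)d\pi_b\,ds ,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:avg}
There are $\sigma,\eta>0$, depending only on $n$, such that for $0<b\le1$ and $0<t<\delta$,
\begin{align}
\int D(\cdot,t)\,d\pi_b&\le\frac{4(n+1)|\bmu|}{\log(1/t)},\label{eq:avgD}\\
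\int e^{\sigma(\bmu-\cH(\cdot,t))}d\pi_b&\le C\bigl(e^{\sigma\bmu}+t^\eta\bigr).\label{eq:avgH}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:inv} to $w=\cH$ on $[t,1]$. By \eqref{eq:nash} and \eqref{eq:heatH},
\[
\int_t^1\!\!\int D(\cdot,s)\,d\pi_b\,\frac{ds}{2\tau_s}\le(n+1)|\bmu| .
\]
On this interval $D(\cdot,s)\ge D(\cdot,t)$ and $s\le\tau_s\le2s$. This proves \eqref{eq:avgD}.

Next let $\sigma=\delta/(2n)$, $\eta=\sigma\delta/8$ and $w=e^{\sigma(\bmu-\cH)}\in(0,1]$. By \eqref{eq:nash} and \eqref{eq:heatH}, almost everywhere on $M\times[t,\delta]$,
\[
(\partial_s-\Delta_f)w=w\Bigl(\frac{\sigma D}{2\tau_s}-\sigma^2|\D\cH|^2\Bigr)\ge\frac{\sigma w}{2\tau_s}\Bigl(D-\frac\delta2\Bigr),
\]
and the middle expression is bounded. Where $D\ge\delta$, the right side is at least $\eta w/s$. Where $D<\delta$, Corollary \ref{cor:eps} gives $w\le e^{\sigma(\bmu+C_1)}$. In both cases
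\[
(\partial_s-\Delta_f)w\ge\frac{\eta w-Ce^{\sigma\bmu}}s .
\]
By Lemma \ref{lem:inv}, the function $y=\int w\,d\pi_b$ satisfies
\[
(s^{-\eta}y)'\ge-Ce^{\sigma\bmu}s^{-1-\eta}-ns^{-\eta}.
\]
Integrating over $[t,\delta]$ and using $y(\delta)\le1$ and $\eta<1$, we get \eqref{eq:avgH}.
\end{proof}

\heading{Uniform heat trace asymptotics.}

\begin{proposition}\label{prop:asym}
As $t\to0$, the quantity $e^{\bmu}\,|Z(t)/Z_0(t)-1|$ tends to $0$ uniformly over all $n$-dimensional shrinkers.
\end{proposition}

\begin{proof}
Take any sequence of shrinkers $M_j$ and times $t_j\to0$, and again omit the index. Let $b=\tanh(t/4)$ and
\[
R(x)=e^{\bmu+bf(x)}\,\bigl|(4\pi t)^{n/2}\rho_t(x,x)-e^{-tf(x)/4}\bigr| .
\]
By \eqref{eq:diag}, $\bmu\le0$ and $b\le t/4$, we have $R\le C$. By \eqref{eq:tanh},
\[
e^{\bmu}|Z(t)-Z_0(t)|\le(4\pi t)^{-n/2}F(b)\int R\,d\pi_b\le CZ_0(t)\int R\,d\pi_b .
\]
So it suffices to show that $\pi_b(R>\varepsilon)\to0$ for each $\varepsilon>0$.

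Suppose not. After decreasing $\varepsilon$ and passing to a subsequence, $\pi_b(R>\varepsilon)\ge\varepsilon$ for all $j$. By Markov's inequality there is a point $x=x_j$ with $R(x)>\varepsilon$ at which each of the four nonnegative functions
\[
tf,\qquad S,\qquad D(\cdot,t),\qquad e^{\sigma(\bmu-\cH(\cdot,t))}
\]
is at most $5/\varepsilon$ times its $\pi_b$-mean. By \eqref{eq:virial}, $tf(x)$ and $S(x)$ stay bounded. Along a further subsequence, one of two cases occurs.

If $\bmu_j$ is bounded, then $D(x,t)\to0$ by \eqref{eq:avgD}. Proposition \ref{prop:gauss}(ii), applied with the times $t_j/2$, gives $R(x)\to0$.

If $\bmu_j\to-\infty$, then $e^{\bmu-\cH(x,t)}\to0$ by \eqref{eq:avgH}. Hence \eqref{eq:sup} gives
\[
R(x)\le Ce^{bf(x)}\bigl(e^{\bmu-\cH(x,t)}+e^{\bmu}\bigr)\to0 .
\]
Both cases contradict $R(x)>\varepsilon$.
\end{proof}

\heading{Proofs of the main theorems.}
We conclude with Karamata's argument, applied along a sequence of manifolds. For a version on a single manifold, see Dai--Yan \cite{DY}.

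\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Take any sequence of shrinkers $M_j$ and numbers $\ell_j\to\infty$. With all quantities computed on $M_j$, define the nondecreasing functions
\[
U_j(s)=\frac{e^{\bmu}\,\cN(\ell_js)}{Z_0(1/\ell_j)},\qquad
V_j(s)=\frac{e^{\bmu}\,\cW(\ell_js)}{Z_0(1/\ell_j)}.
\]
By \eqref{eq:Z0W}, it suffices to show that $U_j(1)-V_j(1)\to0$ along a subsequence.

The function $Z_0$ is nonincreasing, and $t^nZ_0(t)$ is nondecreasing on $(0,4]$ by Lemma \ref{lem:F}. So for each fixed $r>0$ and large $j$,
\[
r\int_0^\infty e^{-rs}V_j(s)\,ds=e^{\bmu}\,\frac{Z_0(r/\ell_j)}{Z_0(1/\ell_j)},\qquad
\frac{Z_0(r/\ell_j)}{Z_0(1/\ell_j)}\le\max\{1,r^{-n}\}.
\]
Proposition \ref{prop:asym} then gives
\[
r\int_0^\infty e^{-rs}(U_j-V_j)\,ds=e^{\bmu}\,\frac{Z(r/\ell_j)-Z_0(r/\ell_j)}{Z_0(1/\ell_j)}\to0 .
\]
Thus both Laplace transforms are bounded in $j$. By monotonicity, $U_j(s)+V_j(s)\le C_re^{rs}$ for every $r>0$, with $C_r$ independent of $j$ and $s$.

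By Helly's theorem, along a subsequence $U_j\to U$ and $V_j\to V$ pointwise. By dominated convergence, $U$ and $V$ have the same Laplace transform, so they agree almost everywhere. Each $V_j$ is convex, so $V$ is convex and hence continuous on $(0,\infty)$. Since $U$ is monotone, it follows that $U(1)=V(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:weyl}, Lemma \ref{lem:phase} and $\bmu\le0$, there is $\bar\lambda(n,\varepsilon)$ such that
\[
\cN(\lambda)\le\bigl(1+\tfrac\varepsilon2e^{-\bmu}\bigr)\cW(\lambda)\le(e^{\bmu}+\varepsilon)\frac{(2\lambda)^n}{n!},\qquad\lambda\ge\bar\lambda .
\]
Let $k_0=e^n(1+2\bar\lambda/n)^n$. If $k\ge k_0$, then $\lambda_k>\bar\lambda$ by \eqref{eq:count}. Since $k<\cN(\lambda_k)$, we obtain \eqref{eq:main}.

Let $k\ge1$ and write $\lambda_k(\R^n)=m/2$. Exactly $\binom{n+m-1}n$ Gaussian eigenvalues are smaller than $m/2$, so $k\ge\binom{n+m-1}n\ge m^n/n!$. Thus
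\[
\lambda_k(\R^n)\le\tfrac12(n!\,k)^{1/n}.
\]
Finally take $\varepsilon=\frac12(1-e^{-\delta_0})$, with $\delta_0$ as in \eqref{eq:gap}. Every non-Gaussian shrinker has $e^{\bmu}+\varepsilon\le1-\varepsilon$. The second assertion follows from \eqref{eq:main}, with $k_n=k_0(n,\varepsilon)$ and $1+\delta_n=(1-\varepsilon)^{-1/n}$.
\end{proof}

\end{document}
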